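# Convergence of variational multi-Gaussian wave packet dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Dirac–Frenkel dynamics on sums of complex Gaussians, without regularization, can approximate solutions of the magnetic Schrödinger equation to any accuracy. For every initial state and every finite time interval, we construct initial sums of $N$ Gaussians whose variational evolution stays free of singularities and converges to the exact solution as $N\to\infty$. The result covers many-body Coulomb systems in laser fields and localized magnetic fields, as well as perturbed Penning traps. In the semiclassical regime, with general smooth potentials, any $N>\binom{m+d}{d}$ gives the error $O(\varepsilon^{(m+1)/6})$, in place of the error $O(\sqrt\varepsilon)$ of one Gaussian. The growth of this order like $N^{1/d}$ is optimal. After rescaling the parameters, Runge–Kutta methods apply with step sizes independent of $\varepsilon$.

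## 1. Introduction

Charged quantum particles in an electromagnetic field evolve according to

$$
i\varepsilon\partial_t\psi(t)=\mathcal H(t)\psi(t),\qquad \psi(0)=\psi_0,\tag{1.1}
$$

where $\varepsilon>0$ is the semiclassical parameter and

$$
\mathcal H(t)=\tfrac12|-i\varepsilon\nabla_x-A(t,x)|^2+V(t,x),\qquad x\in\mathbb R^d .
$$

Applied to one complex Gaussian, the Dirac–Frenkel principle reduces (1.1) to a finite-dimensional Hamiltonian system. Merk and Lasser [16] recently gave explicit symplectic integrators of arbitrary order for this system. The model itself, however, has an error of order $\sqrt\varepsilon$ in norm [3, 14], which no time integrator removes.

The natural remedy is to apply the principle to a sum of $N$ Gaussians. This idea goes back at least to [22]. It underlies the variational multi-configurational Gaussian method [20] and simulations of atoms in laser fields [21]. It retains the conservation of norm and energy, and it is expected to become exact for large $N$. The obstacle is the matrix singularity problem [11, 12]: when the Gaussians are numerous enough to be accurate, their Gram matrix is typically almost singular. Completeness of the Gaussians does not settle the matter, because the equations decide where the Gaussians move, and the solution may cease to exist.

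The error bounds known to us are conditional. The quasi-optimality theorem of [14, §II.6] has constants that depend on the curvature of the manifold. For regularized dynamics, Feischl, Lasser, Lubich and Nick [8] bound the error by the computed defect, or by the worst approximation error among the tangent spaces near the solution. The bounds of de León and Lasser [6] involve residuals and singular values of the parametrization. Adding inertia [18] restores well-posedness but changes the equations. Arbitrary order in $\varepsilon$ is known for other methods, notably Hagedorn wave packets whose centre and width follow the classical flow [7, 10, 13].

We prove two a priori results for the unmodified principle, with all amplitudes, centres and width matrices free. Theorem 3.1 gives convergence as $N\to\infty$ at fixed $\varepsilon$. Theorem 3.2 gives arbitrary order in $\varepsilon$ with $N$ independent of $\varepsilon$. To our knowledge, both are the first results of their kind. Neither assumes anything about the variational trajectory, and both prescribe how to choose its initial value.

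The common idea is to start from Gaussians with large amplitudes that almost cancel. A small change of their parameters then produces a change of order one in the wave function, so the parameters stay in a region where we control the tangent spaces. A similar initialization appears in the lazy training of neural networks [4]. Here it must be combined with an estimate that survives the degeneration of the Gram matrix. That estimate is a locally uniform version of known bounds for weighted and layered least squares [23, 24], and is related to flat limits of kernel matrices [2]. At fixed $\varepsilon$ we also use Gaussian lattices, as in approximate approximation [15], and a two-scale limit in the spirit of [1].

### Structure of the paper

Section 2 fixes the assumptions and the variational setting. Section 3 states the approximation theorems, and Section 4 treats time integration. The proofs are collected in Section 5. Appendix A derives the properties of the potentials needed for convergence.

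## 2. Variational sums of Gaussians

Let $\mathfrak H=L^2(\mathbb R^d)$, with inner product antilinear in the first argument. We write $\mathcal S$ for the Schwartz space and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The final time $T>0$ is arbitrary, and all potentials are real. At fixed $\varepsilon$ we consider two classes.

**Assumption 2.1.** One of the following holds.

(a) $A(t,\cdot)$ is affine and $V(t,x)=V_0(t,x)+V_1(x)$, where $V_0(t,\cdot)$ is a polynomial of degree at most two. The coefficients of $A$ and $V_0$ are continuous in $t$, and $V_1$ is the Fourier transform of a finite complex measure.

(b) $A(t,x)=A_0(t)+A_1(x)$ with $A_0\in C^1$, and
$$
V(x)=V_1(x)+\sum_l\frac{Z_l}{|L_l^\top x-x_l|},
$$
with finitely many $Z_l\in\mathbb R$, $x_l\in\mathbb R^3$ and $L_l\in\mathbb R^{d\times3}$ of rank three. The function $V_1$ and the components of $A_1$ are finite sums of functions
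$$
\int_{\mathbb R^r}e^{ix\cdot Ly}a(y)\,dy,\qquad 0\ne L\in\mathbb R^{d\times r},\quad \langle y\rangle a\in L^1(\mathbb R^r).
$$

Class (a) contains Penning traps with smooth periodic or compactly supported perturbations of any size. Class (b) contains atoms and molecules, with fixed or moving nuclei, in a laser field and a localized magnetic field. The semiclassical results use a different assumption, which covers the subquadratic setting of [16].

**Assumption 2.2.** $A$ and $V$ are smooth, and they and all their spatial derivatives are polynomially bounded, uniformly for $t\in[0,T]$. Equation (1.1) has a unitary propagator. The classical trajectory $z(t)$ of $h=\frac12|\xi-A|^2+V$ starting at a given $z_0\in\mathbb R^{2d}$ exists on $[0,T]$.

In all cases $(t,v)\mapsto\mathcal H(t)v$ is continuous from $[0,T]\times\mathcal S$ to $\mathfrak H$. The solution $\psi\in C([0,T],\mathfrak H)$ has constant norm and satisfies (1.1) when tested with Schwartz functions.

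### 2.1. Regular solutions

Let $\mathbb P_2$ be the space of complex polynomials of degree at most two, of dimension $n=\binom{d+2}{2}$. A *Gaussian* is a function $e^q\in\mathfrak H$ with $q\in\mathbb P_2$. Let $\mathcal M_N$ be the set of sums $u=\sum_{j=1}^Ne^{q_j}$ of pairwise non-proportional Gaussians.

**Lemma 2.3 (Independence).** *If the Gaussians $e^{q_j}$ are pairwise non-proportional and $\sum_jp_je^{q_j}=0$ with polynomials $p_j$, then all $p_j$ vanish.*

*Proof.* Otherwise discard the zero terms, and restrict to a line on which no $p_j$ vanishes identically and no difference of exponents is constant. Divide by the last exponential and differentiate until the last term disappears. The other terms keep nonzero polynomial factors, because $p'+q'p\ne0$ if $p\ne0$ and $q'\neq0$. Induction gives a contradiction. ∎

Thus the tangent space $\mathcal T_u=\{\sum_jp_je^{q_j}:p_j\in\mathbb P_2\}$ has dimension $nN$. Let $\mathcal P_u$ be the orthogonal projection onto it, and put $\mathcal P_u^\perp=1-\mathcal P_u$. A *regular variational solution* is a curve $u:[0,T]\to\mathcal M_N$ with $C^1$ exponents such that

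$$
i\varepsilon\partial_tu=\mathcal P_u\mathcal H(t)u.\tag{2.1}
$$

This is a locally Lipschitz ordinary differential equation for the exponents, with invertible Gram matrix. A regular solution is therefore determined by its initial value. It conserves the norm, and also the energy if $\mathcal H$ is time-independent [14, §II.1].

### 2.2. Moving frames

Let $\mathcal H_0(t)$ be the Weyl quantization of a real polynomial of degree at most two with continuous coefficients. A *frame* is a solution of $i\varepsilon\partial_t\mathcal U=\mathcal H_0\mathcal U$ for which $\mathcal U(0)$ is, up to a phase, the product of a phase space translation and a metaplectic operator. Each $\mathcal U(t)$ is unitary, maps Gaussians to Gaussians, and maps tangent spaces to tangent spaces [9, Ch. 4]. Moreover $\mathcal H_0u\in\mathcal T_u$. For $\phi=\mathcal U^*\psi$ and $w=\mathcal U^*u$, equations (1.1) and (2.1) thus become

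$$
i\partial_t\phi=W\phi,\qquad i\partial_tw=\mathcal P_wWw,\qquad W(t)=\varepsilon^{-1}\mathcal U^*(\mathcal H-\mathcal H_0)\mathcal U.\tag{2.2}
$$

Both norms are constant, and differentiating $\langle\phi,w\rangle$ gives
$$
\frac d{dt}\|w-\phi\|^2=2\operatorname{Im}\langle\mathcal P_w^\perp\phi,\mathcal P_w^\perp Ww\rangle .
$$
Since $w\in\mathcal T_w$, we have $\|\mathcal P_w^\perp\phi\|\le\|w-\phi\|$. We obtain two bounds, of which the second is the usual a posteriori estimate [14]:

$$
\max_{[0,T]}\|w-\phi\|^2\le\|w(0)-\phi(0)\|^2+2\int_0^T\|\mathcal P_w^\perp\phi\|\,\|Ww\|\,dt,\tag{2.3}
$$

$$
\max_{[0,T]}\|w-\phi\|\le\|w(0)-\phi(0)\|+\int_0^T\|\mathcal P_w^\perp Ww\|\,dt.\tag{2.4}
$$

## 3. Continuous-time results

### 3.1. Convergence in the number of Gaussians

**Theorem 3.1 (Convergence).** *Let Assumption 2.1 hold, and fix $\varepsilon>0$ and a normalized $\psi_0\in\mathfrak H$. For all sufficiently large $N$ there are initial values $u_N(0)\in\mathcal M_N$ such that (2.1) has a regular solution $u_N$ on the whole interval $[0,T]$, and*
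$$
\lim_{N\to\infty}\ \max_{0\le t\le T}\|u_N(t)-\psi(t)\|=0 .
$$

*Proof.* See Sections 5.3 and 5.4. ∎

The initial values are built from samples of a smooth approximation of $\psi_0$ in a Fourier representation; see (5.8) and (5.12). By continuous dependence, the initial values that achieve a given accuracy contain a nonempty open subset of $\mathcal M_N$ for all large $N$. The theorem does not assert that every accurate initial approximation leads to an accurate solution.

### 3.2. Semiclassical accuracy

Let $\varphi^\varepsilon_\alpha[z_0,Y_0]$, $\alpha\in\mathbb N^d$, be the Hagedorn wave packets with centre $z_0$ and symplectic width matrix $Y_0$ [10, 13]. Both parameters are independent of $\varepsilon$. The function with $\alpha=0$ is the Gaussian of [16].

**Theorem 3.2 (Arbitrary order).** *Let Assumption 2.2 hold, let $m\ge\ell\ge0$ be integers, and let $N>\binom{m+d}{d}$. There are $C,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $\psi_0$ is a normalized linear combination of the $\varphi_\alpha^\varepsilon[z_0,Y_0]$ with $|\alpha|\le\ell$, then there is a regular variational solution $u:[0,T]\to\mathcal M_N$ with*
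$$
\max_{0\le t\le T}\|u(t)-\psi(t)\|\le C\varepsilon^{(m+1-\ell)/6}.
$$
*The constants depend on the potentials only through bounds for $z(t)$ and for finitely many derivatives.*

*Proof.* See Section 5.2. ∎

For Gaussian initial data, the error $O(\varepsilon^{k/2})$ is thus reached with $\binom{3k-1+d}{d}+1$ Gaussians. For fixed $k$, this number is polynomial in $d$. As $N\to\infty$, the order in $\varepsilon$ behaves like $\frac16(d!\,N)^{1/d}$. The next result shows that no method based on $N$ Gaussians improves this order, uniformly over bounded families of potentials, by more than the asymptotic factor $3n^{1/d}\le9$.

**Proposition 3.3 (Lower bound).** *Let $m\ge3$ and $nN<\binom{m+d}{d}$. There is a family $V_{1,\varepsilon}$, bounded in $C_c^\infty(\mathbb R^d)$, such that for $A=0$, $V=\frac12|x|^2+V_{1,\varepsilon}$ and $\psi_0=(\pi\varepsilon)^{-d/4}e^{-|x|^2/(2\varepsilon)}$,*
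$$
\liminf_{\varepsilon\to0}\ \varepsilon^{1-m/2}\operatorname{dist}(\psi(1),\mathcal M_N)>0 .
$$

*Proof.* See Section 5.2. ∎

## 4. Time integration

The solution in Theorem 3.2 has the form $u(t)=\mathcal U(t)\Phi_\varepsilon(\theta(t))$. Here $\mathcal U$ is the frame of the classical trajectory, and $\Phi_\varepsilon$ is the rescaled parametrization (5.3). Its Gaussians coalesce as $\varepsilon\to0$, so the Gram matrix degenerates. Nevertheless, the variational equation for $\theta$ is not stiff.

**Corollary 4.1 (Uniform step size).** *In Theorem 3.2 let $\ell=0$, and suppose that all derivatives of $A$ and $V$ in $(t,x)$ are polynomially bounded. Let $\theta^{(j)}$ be the result of $j$ steps of size $\tau$ of a Runge–Kutta method of order $\nu$, applied to the equation for $\theta$. There are $C,\tau_0>0$, independent of $\varepsilon\le\varepsilon_0$, such that*
$$
\|\mathcal U(j\tau)\Phi_\varepsilon(\theta^{(j)})-\psi(j\tau)\|\le C\big(\varepsilon^{(m+1)/6}+\tau^\nu\big),\qquad \tau\le\tau_0,\quad j\tau\le T .
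$$

*Proof.* See Section 5.2. ∎

This statement takes the frame and the inner products as exactly known. The frame requires only the classical trajectory, its linearization and its action.

## 5. Proofs

We begin with the least squares estimate on which both theorems rest.

### 5.1. Graded least squares problems

Let $X=\bigoplus_{r\ge0}X_r$ be a Hilbert space, written as an orthogonal sum of finite-dimensional subspaces. Let $\Pi_r$ be the projection onto $X_0\oplus\dots\oplus X_r$, and let $D_\sigma$ act on $X_r$ as multiplication by $\sigma^r$. Consider injective linear maps $J(\theta):\mathbb C^p\to X$ that depend smoothly on $\theta$ in an open parameter set.

We call $\theta_*$ *stable* if the rank of each $\Pi_rJ(\theta)$ is constant near $\theta_*$. Stable points are dense. Indeed, near any point some $\Pi_MJ$ is injective, so only finitely many ranks matter. These are lower semicontinuous, and hence locally constant wherever their sum is maximal in a given small open set.

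**Lemma 5.1 (Uniform solvability).** *Let $\theta_*$ be stable, and let $R_\sigma(\theta)f$ be the minimizer of $v\mapsto\|D_\sigma(J(\theta)v-f)\|$. There are a closed ball $\mathcal B$ around $\theta_*$, an integer $M$ and a constant $C$ such that, for $\theta\in\mathcal B$ and $0<\sigma\le\frac12$,*
$$
|R_\sigma f|\le C\|f\|,\qquad |v|\le C\sigma^{-M}\|D_\sigma Jv\|.\tag{5.1}
$$
*Each $\theta$-derivative of $R_\sigma$ is bounded uniformly in $\sigma$. If $\Pi_mJ(\theta_*)$ maps onto $\Pi_mX$, then also*
$$
\|D_\sigma(JR_\sigma f-f)\|\le C\sigma^{m+1}\|f\|.\tag{5.2}
$$

*Proof.* Choose $\mathcal B$ and $M$ such that, near $\mathcal B$, all ranks are constant and $\Pi_MJ$ is injective. This gives the second bound in (5.1).

Put $K_0=\mathbb C^p$ and $K_{r+1}=\ker\Pi_rJ$, so that $K_{M+1}=0$. The orthogonal projections $\pi_r$ onto $K_r\ominus K_{r+1}$ are smooth in $\theta$. If $J_s$ denotes the component of $J$ in $X_s$, then $J_s\pi_r=0$ for $s<r$. Multiplying the normal equations $J^*D_\sigma^2(Jv-f)=0$ by the invertible matrix $\sum_r\sigma^{-2r}\pi_r$ gives
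$$
L_\sigma Jv=L_\sigma f,\qquad L_\sigma=\sum_{r=0}^M\sum_{s\ge r}\sigma^{2(s-r)}\pi_rJ_s^* .
$$
The operator $L_\sigma$ and its $\theta$-derivatives are norm-continuous on $\mathcal B\times[0,\frac12]$, and $L_\sigma J$ is invertible for $\sigma>0$.

It is also invertible for $\sigma=0$. Suppose $L_0Jv=0$, so that $\pi_rJ_r^*J_rv=0$ for all $r$. If $v\in K_r$, then $J_rv=J_r\pi_rv$, and therefore
$$
\|J_rv\|^2=\langle v,\pi_rJ_r^*J_rv\rangle=0 .
$$
Thus $v\in K_{r+1}$, and induction gives $v=0$. By compactness, $R_\sigma=(L_\sigma J)^{-1}L_\sigma$ and its derivatives are uniformly bounded.

For (5.2), compare the minimizer with a vector $v$ satisfying $\Pi_mJv=\Pi_mf$ and $|v|\le C\|f\|$. ∎

Below, $J$ is the derivative of a sum of exponentials $e^{q_j}$. Adding constants to the $q_j$ multiplies $J$ from the right by an invertible matrix, and hence preserves stability.

### 5.2. Proofs for the semiclassical regime

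Let $X=\mathfrak H$, and let $X_r$ be spanned by the standard Hermite functions $\varphi_\alpha$ with $|\alpha|=r$. The Bargmann transform maps $\varphi_\alpha$ to $\zeta^\alpha/\sqrt{\alpha!}$. It maps the Gaussians onto the functions $e^{q(\zeta)}$ for which $q\in\mathbb P_2$ has Hessian of norm less than one [9]. In this representation, $\Pi_m$ takes the Taylor polynomial of degree $m$, and $D_\sigma$ is the substitution $\zeta\mapsto\sigma\zeta$.

For such exponents $\theta=(q_1,\dots,q_N)$, with nonconstant differences, let $\Phi(\theta)\in\mathcal S$ have Bargmann transform $\sum_je^{q_j}$. Its derivative $J=\Phi'$ is injective by Lemma 2.3. Moreover, $D_\sigma\Phi(\theta)$ lies in $\mathcal M_N$, and the tangent space there is the range of $D_\sigma J(\theta)$.

*Proof of Theorem 3.2.*

**Step 1: A cancelling configuration.** Put $n_m=\binom{m+d}{d}$. The Taylor polynomials of the functions $e^{b\cdot\zeta}$, $b\in\mathbb C^d$, span $\Pi_mX$. By analyticity, there is therefore an open dense set of $\theta$ for which any $n_m$ of the vectors $\Pi_me^{q_j}$ form a basis. Choose a stable point in this set.

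The linear relations among these $N$ vectors form a space of dimension $N-n_m\ge1$. For each $j$, the relations not involving the $j$th vector form a space of dimension $N-1-n_m$. Hence there is a relation with all coefficients nonzero. Absorbing the coefficients into the exponents gives a stable $\theta_*$ such that
$$
\Pi_m\Phi(\theta_*)=0,\qquad \Pi_mJ(\theta_*)\text{ maps onto }\Pi_mX .
$$
Let $3r_0$ be the radius of the ball $\mathcal B$ of Lemma 5.1.

**Step 2: The frame.** Let $\mathcal H_0(t)$ quantize the second-order Taylor polynomial of $h(t,\cdot)$ at $z(t)$. Choose the frame with $\mathcal U(0)\varphi_\alpha=\varphi_\alpha^\varepsilon[z_0,Y_0]$; see [17]. By the symplectic covariance of Weyl quantization, $\mathcal U^*\mathcal H\mathcal U$ has the unscaled Weyl symbol $h(t,z(t)+\sqrt\varepsilon\,Y(t)\,\cdot)$. Here $Y(t)$ solves the linearized classical equations with initial value $Y_0$. Taylor expansion gives, for every integer $K\ge4$,
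$$
W(t)=\sum_{k=3}^{K-1}\varepsilon^{k/2-1}W_k(t)+\varepsilon^{K/2-1}W_{\rm rem}(t).
$$
Each $W_k$ is a polynomial of degree at most $k$ in the creation and annihilation operators, with bounded coefficients. Up to conjugation by the metaplectic operator of $Y(t)$, the remainder is a differential operator of order at most one with polynomially bounded coefficients. It thus maps bounded subsets of $\mathcal S$ to bounded subsets of $\mathfrak H$, uniformly in $t$ and $\varepsilon\le1$.

**Step 3: The initial value.** For constants $\Gamma,\Lambda\ge1$ and $\varepsilon$ small, set
$$
\sigma=\Lambda\varepsilon^{1/6}\le\tfrac12,\qquad \Phi_\varepsilon(\theta)=\Gamma\sigma^{-\ell}D_\sigma\Phi(\theta).\tag{5.3}
$$
Since $\phi(0)\in\Pi_\ell X$, the right side of
$$
\Pi_m\Phi(\theta_0)=\Gamma^{-1}\sigma^\ell D_\sigma^{-1}\phi(0)
$$
has norm at most $1/\Gamma$. By Step 1 and the implicit function theorem, we can fix $\Gamma$, independently of $\sigma$, such that this equation has a solution with $|\theta_0-\theta_*|\le r_0$. Then
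$$
\|\Phi_\varepsilon(\theta_0)-\phi(0)\|=\Gamma\sigma^{-\ell}\|D_\sigma(1-\Pi_m)\Phi(\theta_0)\|\le C\sigma^{m+1-\ell}.
$$

**Step 4: The evolution.** For $w=\Phi_\varepsilon(\theta)$, equation (2.2) says that $i\dot\theta$ minimizes $v\mapsto\|D_\sigma Jv-WD_\sigma\Phi\|$.

Conjugation by $D_\sigma$ multiplies each ladder operator by $\sigma$ or $\sigma^{-1}$. Also, $D_\sigma\Phi(\theta)$ stays bounded in $\mathcal S$ for $\theta\in\mathcal B$. For $k\ge3$ we have
$$
\varepsilon^{k/2-1}\sigma^{-k}=\Lambda^{-3(k-2)}\sigma^{2k-6}\le\Lambda^{-3}.
$$
Consequently
$$
WD_\sigma\Phi(\theta)=D_\sigma f+g,\qquad \|f\|\le C\Lambda^{-3},\qquad\|g\|\le C\Lambda^{-3}\sigma^{3K-6},\tag{5.4}
$$
with $C$ independent of $\Lambda$ and $\varepsilon$. Choose $K$ with $3K-6\ge\max(M,m+1)$. As long as $\theta\in\mathcal B$, Lemma 5.1 gives
$$
|\dot\theta|\le C\Lambda^{-3},\qquad\|\mathcal P_w^\perp Ww\|\le C\sigma^{m+1-\ell}.
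$$
Fix $\Lambda$ such that $CT\Lambda^{-3}\le r_0$, and then $\varepsilon_0$ such that $\sigma\le\frac12$. The solution stays in the interior of $\mathcal B$ up to time $T$, and (2.4) proves the error bound. ∎

*Proof of Corollary 4.1.* By (5.4), the equation is
$$
i\dot\theta=R_\sigma f+(J^*D_\sigma^2J)^{-1}J^*D_\sigma g .
$$
Under the additional assumption, the bounds in (5.4) also hold for all $(t,\theta)$-derivatives of $f$ and $g$. The first term has uniformly bounded derivatives by Lemma 5.1. By (5.1), the derivatives of the inverse matrix up to order $\nu+1$ are $O(\sigma^{-2M(\nu+2)})$, and a larger $K$ compensates for this factor. The vector field is thus bounded in $C^{\nu+1}([0,T]\times\mathcal B)$, uniformly in $\varepsilon$.

The exact trajectory keeps distance $r_0$ from $\partial\mathcal B$. The standard Runge–Kutta estimate therefore gives $|\theta^{(j)}-\theta(j\tau)|\le C\tau^\nu$. For $\ell=0$, the map $\Phi_\varepsilon$ is Lipschitz on $\mathcal B$ uniformly in $\varepsilon$, and the claim follows from Theorem 3.2. ∎

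*Proof of Proposition 3.3.* Take $V_{1,\varepsilon}(x)=\varepsilon^{m/2}p(x/\sqrt\varepsilon)\chi_0(x)$, where $p$ is a real polynomial of degree at most $m$, and $\chi_0\in C_c^\infty$ is real and equals one near the origin. Put $s=\varepsilon^{m/2-1}$, and let $\mathcal N$ act on $X_r$ as multiplication by $r$. In the frame of the harmonic oscillator,
$$
W(t)=s\,e^{it\mathcal N}p(x)\chi_0(\sqrt\varepsilon x)e^{-it\mathcal N}.
$$
Two applications of Duhamel's formula give
$$
\phi(1)=\varphi_0+s\mathcal Lp+o(s),\qquad \mathcal Lp=-i\int_0^1e^{it\mathcal N}(p\varphi_0)\,dt .
$$
Since $\int_0^1e^{itr}dt\ne0$ for all integers $r$, the map $\mathcal L$ is a bijection from the complex polynomials of degree at most $m$ onto $\Pi_mX$.

With the amplitudes as variables, $\Pi_m\mathcal M_N\cup\{\varphi_0\}$ lies in the image of a polynomial map on $\mathbb C^{nN}$. It hence lies in an algebraic variety $Z$ of dimension at most $nN<\dim\Pi_mX$. The tangent cone of $Z$ at $\varphi_0$ is an algebraic variety of dimension at most $\dim Z$. It contains every limit of vectors $(z_j-\varphi_0)/s_j$ with $z_j\in Z$ and $s_j\to0$ [5, Ch. 9, §7].

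Real polynomials are Zariski dense among complex ones, so we can choose $p$ with $\mathcal Lp$ outside this cone. Then $\operatorname{dist}(\phi(1),\mathcal M_N)$ cannot be $o(s)$ along any sequence. ∎

### 5.3. Pairs of Gaussians on a lattice

Now let $\theta=(q_1,q_2)\in\mathbb P_2^2\cong\mathbb C^{2n}$ range over the open set on which $e^{q_1}$ and $e^{q_2-q_1}$ are Gaussians. Put
$$
G_\theta=e^{q_1}+e^{q_2},\qquad G'_\theta v=p_1e^{q_1}+p_2e^{q_2}\quad\text{for }v=(p_1,p_2).
$$
For every $\omega\in\mathbb R^d$,
$$
G'_\theta v=0\ \text{ on }\omega+\mathbb Z^d\quad\Longrightarrow\quad v=0.\tag{5.5}
$$
Indeed, $p_1=-p_2e^{q_2-q_1}$ tends to zero at infinity along the lattice. Hence $p_1=0$, and then $p_2=0$.

We apply Lemma 5.1 to $X=\ell^2(\mathbb Z^d)$, graded by $r=|k|^2$, and $J(\theta)v=(G'_\theta v)|_{\mathbb Z^d}$. Fix a stable $\theta_*$ with
$$
e^{q_1(0)}=1,\qquad e^{q_2(0)}=-1,
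$$
and let $2r_0$ be the radius of $\mathcal B$.

For $0<\sigma\le\frac12$, define a sum $\gamma_\theta$ of two Gaussians by
$$
\widehat{\gamma}_\theta(\omega)=\int\gamma_\theta(\eta)e^{-2\pi i\omega\cdot\eta}\,d\eta=\sigma^{|\omega|^2}G_\theta(\omega).
$$
Let $\gamma'_\theta$ be the row vector of its derivatives with respect to $\theta$. Its entries span the tangent space at $\gamma_\theta$. Set
$$
g(\theta,\tilde\theta,l)=\int\gamma'_\theta(\eta)^*\gamma'_{\tilde\theta}(\eta-l)\,d\eta,\qquad l\in\mathbb Z^d .
$$
Poisson summation gives
$$
\sum_l\gamma_\theta(\eta-l)=\sum_k\widehat\gamma_\theta(k)e^{2\pi ik\cdot\eta},\qquad S(\theta):=\sum_lg(\theta,\theta,l)=J^*D_\sigma^2J.\tag{5.6}
$$

Define $F_k(\theta)=S(\theta)^{-1}\widehat{\gamma'_\theta}(k)^*$. If $\mathsf e\in X$ is the unit vector at $k=0$, then $F_0=R_\sigma\mathsf e$, and $D_\sigma JF_0$ is an orthogonal projection of $\mathsf e$. Thus, on $\mathcal B$,
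$$
|F_0(\theta)|\le C,\qquad 0\le G'_\theta(0)F_0(\theta)\le1,\tag{5.7}
$$
with $C$ independent of $\sigma$.

**Lemma 5.2 (Gram matrix).** *For each $\sigma$ there are $\kappa_0,R,c,C>0$ with the following property. Let $I\subset\mathbb Z^d$ be finite, and let $\theta_j\in\mathcal B$, $j\in I$, satisfy $|\theta_j-\theta_l|\le\kappa_0$ whenever $|j-l|\le R$. Then the block matrix $\mathbf G_{jl}=g(\theta_j,\theta_l,l-j)$ satisfies*
$$
\mathbf G\ge c,\qquad|(\mathbf G^{-1})_{jl}|\le Ce^{-c|j-l|}.
$$
*The same holds for its principal submatrices.*

*Proof.* The function $g$ and its parameter derivatives decay like a Gaussian in $l$, uniformly on $\mathcal B^2$.

Suppose first that all $\theta_j$ equal $\theta$, and put $\hat v(\omega)=\sum_jv_je^{-2\pi ij\cdot\omega}$. By Plancherel's theorem, (5.5) and compactness,
$$
\langle v,\mathbf Gv\rangle=\int_{[0,1]^d}\sum_k\big|\widehat{\gamma'_\theta}(\omega+k)\hat v(\omega)\big|^2d\omega\ge2c_0|v|^2,
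$$
with $c_0>0$ independent of $\theta\in\mathcal B$.

In general, take a real $\rho\in C_c^\infty$ with $\int\rho^2=1$ and support of diameter at most one. Set $\rho_y(j)=\rho(j/R-y)$. Then $\int\rho_y(j)\rho_y(l)\,dy=1+O(|j-l|^2/R^2)$. On the support of $\rho_y$, the matrix $\mathbf G$ differs by $O(\kappa_0)$ in norm from one with constant parameters. Schur's test gives
$$
\langle v,\mathbf Gv\rangle\ge\int\langle\rho_yv,\mathbf G\rho_yv\rangle\,dy-CR^{-2}|v|^2\ge(2c_0-C\kappa_0-CR^{-2})|v|^2 .
$$
For suitable $R$ and $\kappa_0$ we get $\mathbf G\ge c_0$, and this bound passes to principal submatrices.

For fixed $l$ and small $c$, conjugation by the diagonal matrix $(e^{c|j-l|})_j$ changes any of these matrices by $O(c)$ in norm. The conjugated matrix then has an inverse of norm at most $2/c_0$. This is the Combes–Thomas argument, and it gives the decay. ∎

### 5.4. Proof of convergence

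We use the frame of Lemma A.1 and its properties (W1)–(W3). By density, unitarity and a diagonal argument, it suffices to treat a normalized $\phi_0=\phi(0)\in C_c^\infty$ and to make the upper limit of the error, as $N\to\infty$, smaller than any given tolerance.

We choose, in this order, a cube $\Omega=(-\varrho,\varrho)^d\supset\operatorname{supp}\phi_0$ with $\varrho\ge1$, a number $\sigma$, and an amplitude function $\chi$. Constants $C$ are independent of all three. Constants $C_\Omega$ may depend on $\Omega$, constants $C_\sigma$ also on $\sigma$, and constants $C_\chi$ also on $\chi$. None depends on $N$.

**Step 1: The limit equation.** Let $\chi\in C(\overline\Omega)$ satisfy $\chi\ge\Gamma\ge2\sup|\phi_0|$. For $\theta:[0,T]\times\overline\Omega\to\mathcal B$, set
$$
a_k(t,\xi)=1_\Omega(\xi)\,\chi(\xi)\,\sigma^{|k|^2}G_{\theta(t,\xi)}(k),\qquad k\in\mathbb Z^d .
$$
We consider, in integrated form, the problem
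$$
i\chi\,\partial_t\theta=F_0(\theta)\,W(t)a_0,\qquad\theta(0,\xi)=\theta_*+\Big(\log\Big(1+\frac{\phi_0(\xi)}{\chi(\xi)}\Big),0\Big).\tag{5.8}
$$
The initial condition gives $a_0(0)=\phi_0$.

By (W2), $\sup_{\overline\Omega}|W(t)v|\le C_\Omega\sup|v|$ for bounded Borel functions $v$ vanishing outside $\Omega$. Property (W3), applied to the coordinate vectors, shows that for every $\xi$
$$
\xi-B(t)y\notin\partial\Omega\quad\text{for }(dt\otimes\mu)\text{-almost all }(t,y).\tag{5.9}
$$
By dominated convergence, the Picard iterates of (5.8) are therefore continuous in $(t,\xi)$. They converge to a solution, which can be continued while its values stay in the interior of $\mathcal B$.

On $\Omega$ we have $i\partial_ta_0=G'_\theta(0)F_0(\theta)\,Wa_0$. By (5.7) and Gronwall's lemma, $|a_0|\le C_\Omega$. Using (5.7) again in (5.8) gives
$$
|\theta(t,\xi)-\theta_*|\le C_\Omega/\chi(\xi).\tag{5.10}
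$$
We fix $\Gamma$ so large that $C_\Omega/\Gamma\le r_0$. Then $\theta$ exists on $[0,T]\times\overline\Omega$. It is essential that $\Gamma$ does not depend on $\sigma$.

**Step 2: The amplitude.** Let $\Gamma'\ge\Gamma$ be a number to be fixed in Step 6. Choose a continuous $\chi$ with $\Gamma\le\chi\le\Gamma'$, equal to $\Gamma'$ on $\partial\Omega$ and to $\Gamma$ outside a thin boundary layer. If the layer is thin enough, then
$$
\|\chi\|_{L^2(\Omega)}\le C_\Omega,\qquad\sup_\xi\int_0^T\!\!\int(1_\Omega\chi)(\xi-B(t)y)\,d\mu(y)\,dt\le C_\Omega,\tag{5.11}
$$
with constants independent of $\Gamma'$. The second bound follows from (W3), because an absolutely continuous finite measure gives uniformly small mass to short intervals.

**Step 3: The variational solution.** Let $I$ consist of $\lceil N/2\rceil$ points of $\mathbb Z^d$ of smallest maximum norm. Put $\delta=\varrho/\max_{j\in I}|j|_\infty$ and $\xi_j=\delta j$. Then $\delta\to0$ as $N\to\infty$. The points $\xi_j$ lie in $\overline\Omega$ and include all of $\delta\mathbb Z^d\cap\Omega$. We take
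$$
w(t,\xi)=\sum_{j\in I}\chi(\xi_j)\,\gamma_{\theta_j(t)}(\xi/\delta-j),\qquad\theta_j(0)=\theta(0,\xi_j).\tag{5.12}
$$
With $v_j=i\chi(\xi_j)\dot\theta_j$, the variational equation (2.2) is exactly
$$
\mathbf Gv=b,\qquad b_j=\int\gamma'_{\theta_j}(\eta)^*\,(Ww)(\xi_j+\delta\eta)\,d\eta.\tag{5.13}
$$
If $N$ is odd, we omit one Gaussian at a grid point on $\partial\Omega$ and keep its parameter constant. This replaces $\mathbf G$ by a principal submatrix and changes nothing else.

Let
$$
\kappa=\min(r_0/2,\kappa_0/3),\qquad e_j(t)=|\theta_j(t)-\theta(t,\xi_j)|.
$$
For large $N$, uniform continuity of $\theta$ shows that Lemma 5.2 applies as long as all $e_j\le\kappa$. In particular, no two Gaussians are then proportional. The solution is thus regular up to the first time $T_N$ at which some $e_j$ equals $\kappa$. If there is no such time, put $T_N=T$. For $t>T_N$, set $e_j(t)=e_j(T_N)$.

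For $t\le T_N$, Gaussian decay, (W2) and Lemma 5.2 give in turn
$$
|w(t,\xi)|\le C_\chi\langle\xi\rangle^{-d-2},\qquad|Ww(t,\xi)|\le C_\chi\langle\xi\rangle^2,\qquad|b_j|+|v_j|\le C_\chi.\tag{5.14}
$$
These bounds justify each use of Fatou's lemma for upper limits below. They also show that the $e_j$ are uniformly Lipschitz. Define
$$
E(t)=\sup\ \limsup_{N\to\infty}e_{j(N)}(t),
$$
where the supremum runs over all subsequences and all indices $j(N)$ for which $\xi_{j(N)}$ converges to a point of the *open* cube $\Omega$. The function $E$ is Lipschitz, and $E(0)=0$.

**Step 4: Velocities in the interior.** For fixed $t$, we take limits along those $N$ for which $t\le T_N$. We write $O_t$ for a quantity whose modulus has upper limit at most $C_\chi E(t)$.

If $\zeta_N\to\zeta\notin\partial\Omega$, then
$$
w(t,\zeta_N)=\sum_ka_k(t,\zeta)e^{2\pi ik\cdot\zeta_N/\delta}+1_\Omega(\zeta)\,O_t+o(1).\tag{5.15}
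$$
To see this, note that the terms in (5.12) with $|\zeta_N/\delta-j|>r$ have a uniformly small sum when $r$ is large. For $\zeta\notin\overline\Omega$ there are eventually no other terms. For $\zeta\in\Omega$ the other terms have $\xi_j\to\zeta$, and hence $\theta_j=\theta(t,\zeta)+O_t$. Now apply (5.6).

Fix a subsequence and indices $j=j(N)$ with $\xi_j\to\xi\in\Omega$, and write $\vartheta=\theta(t,\xi)$. Insert (5.15), with $\zeta_N=\xi_j+\delta\eta-B(t)y$, into (W2). By (5.9), for almost every $t$ and every $\eta\in\mathbb R^d$,
$$
(Ww)(t,\xi_j+\delta\eta)=\sum_kf_k^N(t)e^{2\pi ik\cdot\eta}+O_t,
$$
where the constant in $O_t$ does not depend on $\eta$, and
$$
f_k^N(t)=\int K(t,\xi,y)\,a_k(t,\xi-B(t)y)\,e^{-2\pi ik\cdot B(t)y/\delta}\,d\mu(y).
$$
We have $f_0^N=(Wa_0)(t,\xi)$ and $\sum_k\sup_{N,t}|f^N_k|<\infty$.

Put $\bar v=\sum_kf_k^NF_k(\vartheta)$, and regard $\bar v$ also as a constant sequence on $I$. For every fixed $l\in\mathbb Z^d$, (5.13) and (5.6) give
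$$
b_{j+l}=\sum_kf_k^N\,\widehat{\gamma'_\vartheta}(k)^*+O_t=S(\vartheta)\bar v+O_t,\qquad(\mathbf G\bar v)_{j+l}=S(\vartheta)\bar v+O_t .
$$
The constants do not depend on $l$, and all entries of $b-\mathbf G\bar v$ are bounded by $C_\chi$. The exponential decay of $\mathbf G^{-1}$ therefore gives $v_j=\bar v+O_t$, that is,
$$
v_j=F_0(\vartheta)\,(Wa_0)(t,\xi)+\sum_{k\ne0}F_k(\vartheta)f_k^N(t)+O_t.\tag{5.16}
$$

**Step 5: Averaging.** Let $k\ne0$. By (W3), the integral
$$
\int_0^tF_k(\theta(s,\xi))f_k^N(s)\,ds
$$
is the value at $1/\delta$ of the Fourier transform of a fixed absolutely continuous measure. It tends to zero by the Riemann–Lebesgue lemma. The convergence is uniform in $t$, since these integrals are uniformly Lipschitz.

Integrate (5.16) up to $\min(t,T_N)$ and subtract the integrated form of (5.8). Continuity of $\chi$ and $\theta$, together with Fatou's lemma, gives $\limsup e_j(t)\le C_\chi\int_0^tE(s)\,ds$. Taking the supremum yields
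$$
E(t)\le C_\chi\int_0^tE(s)\,ds .
$$
Hence $E=0$ on $[0,T]$.

**Step 6: The boundary.** Suppose now that $\xi_j\to\xi\in\partial\Omega$. Directly from (5.12),
$$
\limsup|w(t,\zeta_N)|\le C_\sigma(1_\Omega\chi)(\zeta)\qquad\text{if }\zeta_N\to\zeta\notin\partial\Omega .
$$
We use this in place of (5.15). By (W2), (5.9), (5.13) and the decay of $\mathbf G^{-1}$, for almost every $t$,
$$
\limsup|v_j(t)|\le C_\sigma\int(1_\Omega\chi)(\xi-B(t)y)\,d\mu(y).
$$
Since $\chi(\xi_j)\to\Gamma'$, the bounds (5.10) and (5.11) imply
$$
\limsup e_j(T)\le C_\sigma/\Gamma' .
$$
Neither $C_\sigma$ nor $\kappa$ depends on $\Gamma'$. We fix $\Gamma'$ such that $C_\sigma/\Gamma'<\kappa$.

If $T_N<T$ for infinitely many $N$, choose $j(N)$ with $e_{j(N)}(T)=\kappa$. A subsequence of $\xi_{j(N)}$ converges in $\overline\Omega$. A limit in the interior contradicts Step 5, and a limit on the boundary contradicts the choice of $\Gamma'$. Thus the solution is regular on $[0,T]$ for all large $N$.

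**Step 7: The error.** We have $\sum_{k\ne0}|a_k|\le C\sigma1_\Omega\chi$. Hence (5.15) at $t=0$ and (5.11) give
$$
\limsup\|w(0)-\phi_0\|\le C_\Omega\sigma .
$$
Take $\sigma$ so small that the right side is at most one. The norm of $w$ is conserved, and $\|1_{\Omega^c}\langle\xi\rangle w(t)\|\to0$ by (5.14) and (5.15). Therefore (W1) gives
$$
\limsup\|Ww(t)\|\le C\varrho^\beta .
$$

Next, let $f\in C_c(\Omega)$, and put $v(\theta)=(e^{-q_1(0)},0)\in\mathbb P_2^2$. Consider the tangent vector
$$
f_N=\sum_jf(\xi_j)\,\gamma'_{\theta_j(t)}(\cdot/\delta-j)\,v(\theta_j(t))\in\mathcal T_{w(t)} .
$$
The Fourier transform of $\gamma'_\theta v(\theta)$ equals $\sigma^{|k|^2}e^{q_1(k)-q_1(0)}$ at $k$. This value is one for $k=0$, and the moduli of the other values sum to at most $C\sigma$. Since $E=0$, the argument for (5.15) gives $\limsup|f_N-f|\le C\sigma|f|$ almost everywhere, with a square integrable majorant. Thus $\limsup\|\mathcal P_w^\perp f\|\le C\sigma\|f\|$. By density this holds for all $f\in L^2(\Omega)$, and so
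$$
\limsup\|\mathcal P_{w(t)}^\perp\phi(t)\|\le C\sigma+\|1_{\Omega^c}\phi(t)\|.
$$

Inserting these bounds into (2.3), we obtain
$$
\limsup_{N\to\infty}\max_{[0,T]}\|w-\phi\|^2\le C_\Omega\sigma+C\int_0^T\|1_{\Omega^c}\langle\xi\rangle^\beta\phi(t)\|\,dt .
$$
By (W1), the integral tends to zero as $\varrho\to\infty$. Choosing first $\varrho$ large and then $\sigma$ small makes the right side arbitrarily small. This proves Theorem 3.1. ∎

## 6. Conclusion

The matrix singularity problem does not prevent variational multi-Gaussian dynamics from converging. With nearly cancelling initial Gaussians, the unregularized equations stay regular on any prescribed finite time interval and approximate the Schrödinger solution to any accuracy. In the semiclassical regime, their order grows with $N$ at the best possible rate.

Theorem 3.1 gives no rate in $N$, and its lattice construction is not an efficient algorithm in high dimension. Its proof also needs Assumption 2.1, which decouples the amplitudes $a_k$ with $k\ne0$ from the potential. Rates at fixed $\varepsilon$, convergence at fixed $\varepsilon$ for general subquadratic potentials, and the effect of rounding and quadrature errors are not settled here.

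## Appendix A. The potentials in Fourier representation

**Lemma A.1.** *Under Assumption 2.1 there is a frame with the following properties.*

**(W1)** *For some $\beta\in\{0,1\}$ we have $\|W(t)v\|\le C\|\langle\xi\rangle^\beta v\|$. If $\phi(0)\in C_c^\infty$, then $\|\langle\xi\rangle^\beta\phi(t)\|$ is bounded on $[0,T]$.*

**(W2)** *There are a finite positive measure $\mu$ on $\mathbb R^d$, a continuous $B:[0,T]\to\mathbb R^{d\times d}$, and a Borel function $K$, continuous in $\xi$, such that for $v\in\mathcal S$*
$$
(W(t)v)(\xi)=\int K(t,\xi,y)\,v(\xi-B(t)y)\,d\mu(y),\qquad|K(t,\xi,y)|\le C\langle\xi\rangle^2\langle\xi-B(t)y\rangle^2 .
$$
*We use the same formula for bounded Borel functions of compact support.*

**(W3)** *For every $k\in\mathbb Z^d\setminus\{0\}$, the image of the measure $dt\otimes\mu$ on $[0,T]\times\mathbb R^d$ under $(t,y)\mapsto k\cdot B(t)y$ is absolutely continuous.*

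*Proof.* It suffices to obtain the property in (W3) for almost every $k\in\mathbb R^d$. The property is invariant under scaling of $k$, so it then holds on $O\mathbb Z^d\setminus\{0\}$ for almost every orthogonal matrix $O$. We include the substitution $\xi\mapsto O\xi$ in the frame. Below, $\mathcal F$ is the unitary Fourier transform with phase $e^{-ix\cdot\xi}$.

*Case (a).* Write $V_1(x)=\int e^{ix\cdot y}d\mu_1(y)$. After moving a constant into $V_0$, the measure $\mu=|\mu_1|$ has no atom at zero. Take
$$
\mathcal H_0=\mathcal H-V_1,\qquad\mathcal U(0)=e^{ic|x|^2/(2\varepsilon)}\mathcal F^{-1},
$$
with $c\in\mathbb R$ to be chosen. Then $W$ is bounded, which gives (W1) with $\beta=0$.

Let $Y(t)$ be the linear part of the classical flow of $\mathcal H_0$, and put
$$
Q(t)=(\mathrm{Id},\,0)\,Y(t)\binom{\mathrm{Id}}{c\,\mathrm{Id}} .
$$
By symplectic covariance, $\mathcal U^*e^{ix\cdot y}\mathcal U$ is a phase space translation. It maps $v$ to $v(\xi-Q(t)^\top y)$ times a continuous factor of modulus one. This gives (W2) with $B=Q^\top$.

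If $M_A(t)$ is the linear part of $A(t,\cdot)$, Hamilton's equations give
$$
\dot B(t)y=(\mathrm{Id},\,c\,\mathrm{Id})\,Y(t)^\top\binom{-M_A(t)^\top y}{y}.
$$
For $y\ne0$, this vanishes for at most one $c$, because $Y(t)$ is invertible. By Fubini's theorem we can fix $c$ such that $\dot B(t)y\ne0$ for $(dt\otimes\mu)$-almost all $(t,y)$. For almost every $k$, we then have $k\cdot\dot B(t)y\ne0$ almost everywhere. A $C^1$ function whose derivative is nonzero almost everywhere maps Lebesgue measure to an absolutely continuous measure. Integration over $y$ gives (W3).

*Case (b).* Take $\mathcal H_0=\frac12|-i\varepsilon\nabla-A_0(t)|^2$ and $\mathcal U(0)=\mathcal F^{-1}$. Then $\mathcal F\mathcal U(t)$ is multiplication by a continuous function of modulus one, and
$$
\mathcal H-\mathcal H_0=-A_1\cdot(-i\varepsilon\nabla-A_0)+\tfrac{i\varepsilon}2\operatorname{div}A_1+\tfrac12|A_1|^2+V.\tag{A.1}
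$$
By Hardy's inequality, this operator is bounded from $H^1$ to $\mathfrak H$. Hence $\mathcal H(t)$ is self-adjoint on the fixed domain $H^2$, on which it is strongly continuously differentiable in $t$. Kato's theorem for such families provides a unitary propagator that is bounded on $H^2$, uniformly on $[0,T]$; see [19, §X.12]. This gives (W1) with $\beta=1$.

Each coefficient in (A.1) is a finite sum of Fourier transforms of measures, each of which is absolutely continuous on a nonzero linear subspace. These measures are finite, except for the Coulomb terms. Since the Fourier transform of $|x|^{-1}$ in $\mathbb R^3$ is a multiple of $|y|^{-2}$, the Coulomb measures become finite after multiplication by $\langle y\rangle^{-2}$.

Let $\mu$ be the sum of the total variations of the resulting finite measures. Then (W2) holds with $B=\mathrm{Id}$, because $\langle y\rangle^2\le2\langle\xi\rangle^2\langle\xi-y\rangle^2$. The property in (W3) holds for every $k$ that is orthogonal to none of the finitely many subspaces. ∎
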